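\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\logic}{\mathcal}
\newcommand{\B}{\logic{B}}
\newcommand{\CL}{\logic{CL}}
\newcommand{\LP}{\logic{LP}}
\newcommand{\K}{\logic{K}}
\newcommand{\Kleq}{\logic{K}^{\leq}}
\newcommand{\ETL}{\logic{ETL}}
\newcommand{\ECQ}{\logic{ECQ}}
\newcommand{\LL}{\logic{L}}
\newcommand{\dmneg}{{-}}
\newcommand{\seq}{\vartriangleright}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Ftwo}{\mathbb{F}_{2}}
\newcommand{\cond}[1]{\textup{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Lengths of proofs and atomic cuts in super-Belnap logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

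\begin{document}

\maketitle

\begin{abstract}
  Super-Belnap logics, the extensions of the four-valued Dunn--Belnap logic, arise from the classical sequent calculus by restricting Identity and Cut. We determine what such restrictions cost. With twelve exceptions, every non-trivial finitely axiomatizable super-Belnap logic requires exponentially long proofs in each of its finite Hilbert or Gentzen calculi. The bound is unconditional, and in the Hilbert case it applies to the number of lines. In each of the twelve exceptional logics, worst-case proof size agrees with that of classical Frege systems up to a quasi-polynomial. The proof rests on a new lower bound for monotone circuits which colour a bipartite Kneser graph. We also show that exactly five non-trivial super-Belnap logics have a calculus whose rules have boundedly many premises and whose structural inferences reduce to atomic ones.
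\end{abstract}

\section{Introduction}

  The extensions of the Dunn--Belnap logic $\B$ were named \emph{super-Belnap logics} by Rivieccio~\cite{rivieccio12}. Among them are classical logic $\CL$, the strong Kleene logic $\K$, the Logic of Paradox $\LP$, their intersection $\Kleq = \K \cap \LP$, the Exactly True Logic $\ETL$~\cite{pietz+rivieccio13}, and the logic $\ECQ$ of \emph{ex contradictione quodlibet}. There is a continuum of others~\cite{prenosil23}.

  Building on work of Pynko~\cite{pynko10}, P\v{r}enosil~\cite{prenosil17} gave a uniform proof theory for this family. All of these logics share the invertible logical rules of classical logic together with Weakening and Contraction. They differ only in their remaining structural rules, which are restricted forms of Identity and Cut. He also proved a normal form theorem which generalizes cut elimination: after a calculus has been closed under certain expansions of its rules, all structural inferences can be made atomic. For $\B$, $\K$, $\LP$, and $\CL$ nothing needs to be added, but in general the procedure produces infinitely many rules.

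  Two basic questions about these calculi remain. If we keep a calculus finite and allow its restricted cuts to apply to arbitrary formulas, how long do its proofs have to be? And for which logics can we have both a finite calculus and the normal form theorem? The present paper answers the first question up to the corresponding open problem for classical logic, and answers the second completely.

  Our main result (Theorem~\ref{thm:main}) is a dichotomy. Call the following twelve logics \emph{exceptional}:
\begin{gather*}
  \B, \quad \LP \cap \ECQ, \quad \ECQ, \quad \LP \cap \ETL, \quad (\LP \cap \ETL) \vee \ECQ, \quad \ETL, \\
  \Kleq, \quad \Kleq \vee \ECQ, \quad \K, \quad \LP, \quad \LP \vee \ECQ, \quad \CL.
\end{gather*}
  In every other non-trivial finitely axiomatizable super-Belnap logic, and for every finite Hilbert calculus for it, there are valid rules of size $n^{O(1)}$ whose proofs need $2^{\Omega(n)}$ lines. In a finite Gentzen calculus the inferences specific to the logic must already have exponential total size, even if all reasoning valid in $\B$ is free of charge. On the other hand, an exponential lower bound for any one of the twelve logics is equivalent to an exponential lower bound for classical Frege systems. No logic can therefore be removed from the list without solving that problem. The long proofs are not merely a reflection of high computational complexity: they occur in a logic given by a single matrix with eighteen elements (Proposition~\ref{prop:finite-valued}).

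  Our second result (Theorem~\ref{thm:five}) is that $\B$, $\Kleq$, $\K$, $\LP$, and $\CL$ are the only non-trivial super-Belnap logics for which the normal form theorem holds in a calculus with a bound on the number of premises. Outside these five, the infinitely many rules used in~\cite{prenosil17} cannot be avoided. This is in contrast with substructural logics, where large classes of structural rules can be completed to finitely many rules which admit cut elimination~\cite{terui07,cgt08}.

  We rely throughout on a connection between super-Belnap logics and graph homomorphisms, which was discovered in~\cite{prenosil23}. In the form used here, each formula determines a graph, and each application of a rule is a homomorphism into a fixed finite graph, computed by monotone circuits. For some logics a counting argument shows that exponentially many such homomorphisms are needed. For the others one application may be enough, and we have to show that its formulas are large. To this end we construct a small monotone formula whose satisfying sets form a bipartite graph under disjointness, although no colouring of this graph with boundedly many colours is given by small monotone circuits (Theorem~\ref{thm:kneser}).

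  Unconditional exponential lower bounds on the number of lines in Hilbert calculi were first obtained by Hrube\v{s}~\cite{hrubes09} for intuitionistic logic and some modal logics. Je\v{r}\'{a}bek~\cite{jerabek09sf} extended them to logics of infinite branching and Jalali~\cite{jalali21} to substructural logics; see~\cite{tabatabai+jalali26} for recent results on linear logics. The idea of deriving such bounds from lower bounds for monotone circuits comes from this line of work. We know of no earlier bounds of this kind for super-Belnap logics. Our circuit bound follows the lifting method of Garg, G\"{o}\"{o}s, Kamath, and Sokolov~\cite{ggks20}, in the simplified form due to Lovett, Meka, Mertz, Pitassi, and Zhang~\cite{lmmpz22}. Parity constraints were lifted to monotone circuits in~\cite{gkrs19}. We cannot simply quote these theorems, because to make our graph bipartite we must replace the usual pointers to single bits by pointers to large overlapping sets of bits. The upper bounds for the exceptional logics use the monotone simulation of Atserias, Galesi, and Pudl\'{a}k~\cite{agp02}.

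  Section~\ref{sec:preliminaries} fixes our terminology and associates a graph with each rule. Section~\ref{sec:twelve} characterizes the exceptional logics in terms of these graphs. Section~\ref{sec:circuits}, which can be read independently, proves the circuit lower bound. Section~\ref{sec:lengths} establishes the dichotomy, and Section~\ref{sec:atomic} deals with atomic proofs. All logics in this paper are propositional.

\section{Preliminaries}
\label{sec:preliminaries}

  Formulas are built from variables using $\wedge$, $\vee$, $\dmneg$, $\top$, and $\bot$. A \emph{logic} is a consequence relation closed under substitution. It is \emph{non-trivial} if $\top \vdash \bot$ fails in it. In super-Belnap logics finitely many premises may be replaced by their conjunction, so by a \emph{rule} we usually mean an expression $\varphi \vdash \psi$ with a single premise. A finitary super-Belnap logic is determined by the rules valid in it. We shall need the following rules:
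\begin{align*}
  & \cond{EM} \quad \top \vdash q \vee \dmneg q, & & \cond{ECQ} \quad p \wedge \dmneg p \vdash \bot, \\
  & \cond{DS} \quad p \wedge (\dmneg p \vee r) \vdash r, & & \cond{Res} \quad (p \wedge \dmneg p) \vee r \vdash r.
\end{align*}
  Over $\B$ they axiomatize $\LP$, $\ECQ$, $\ETL$, and $\K$, respectively. The rules \cond{ECQ$^{-}$}, \cond{DS$^{-}$}, and \cond{Res$^{-}$} are obtained by adding the disjunct $q \vee \dmneg q$ to the conclusion. For background we refer to~\cite{apr17,prenosil23}.

  A \emph{finite Hilbert calculus} for $\LL$ is a finite set of rules, each with finitely many premises, which axiomatizes $\LL$. The logic $\B$ has such a calculus~\cite{font97,apr17}, and those for $\CL$ are the \emph{Frege systems}. Proofs are sequences of formulas, called lines, and the \emph{size} of a proof is its number of symbols. Any two finite calculi for the same logic simulate each other with linear overhead, since each rule of one has a fixed derivation in the other~\cite{cook+reckhow79}.

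  A \emph{sequent} $\Gamma \seq \Delta$ is a pair of finite multisets of formulas, and it is \emph{atomic} if they consist of variables. It is interpreted as the formula $\dmneg \bigwedge \Gamma \vee \bigvee \Delta$. Under this interpretation, $\B$ is axiomatized by the classical logical rules and their inverses together with Weakening and Contraction~\cite{pynko10}. A \emph{super-Belnap calculus}~\cite{prenosil17} adds to these a set of \emph{specific structural rules}, which contain no connectives. We call it \emph{finite} if these are given by finitely many finite schemas. Schemas are built from formula variables and multiset variables, and each multiset variable is confined to one side of $\seq$. A proof of $\varphi \vdash \psi$ in such a calculus is a proof of $\emptyset \seq \psi$ from $\emptyset \seq \varphi$.

  We now recall the four-valued semantics in a convenient form. A \emph{state} over a set of variables $X$ is a set of literals $p$, $\dmneg p$ with $p \in X$. We identify $\dmneg \dmneg p$ with $p$. A state $u$ \emph{satisfies} $\varphi$, written $u \vDash \varphi$, if the negation normal form of $\varphi$ is true when exactly the literals in $u$ are taken to be true. Satisfaction is preserved under passing to supersets, and $\varphi \vdash_{\B} \psi$ holds if and only if every state satisfying $\varphi$ satisfies $\psi$. Put
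\begin{equation*}
  \partial u = \{ l : \dmneg l \notin u \}, \qquad \sigma^{*} u = \{ l : u \vDash \sigma(l) \},
\end{equation*}
  where $l$ ranges over literals and $\sigma$ is a substitution. Induction on $\varphi$ gives
\begin{equation*}
  u \vDash \dmneg \varphi \iff \partial u \nvDash \varphi, \qquad \sigma^{*} u \vDash \varphi \iff u \vDash \sigma(\varphi).
\end{equation*}
  In particular, $\sigma^{*}$ preserves inclusions and commutes with $\partial$.

  States $u$ and $v$ are \emph{adjacent} if $u \subseteq \partial v$, that is, if no $l \in u$ has $\dmneg l \in v$. This relation is symmetric and is inherited by subsets. A state $u$ is \emph{consistent} if $u \subseteq \partial u$, \emph{complete} if $\partial u \subseteq u$, and \emph{classical} if it is both. The map $\sigma^{*}$ preserves adjacency and completeness.

  Our graphs are undirected and may have loops. A loop counts as an edge, and a looped vertex is its own neighbour. Homomorphisms are maps which preserve edges. Every set of states is a graph under adjacency, and its looped vertices are the consistent states.

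\begin{definition}
  The \emph{graph} $G(\rho)$ of a rule $\rho = (\varphi \vdash \psi)$ consists of the states over the variables of $\rho$ which satisfy $\varphi$. A \emph{counterstate} of $\rho$ is a vertex of $G(\rho)$ which does not satisfy $\psi$.
\end{definition}

  Every finite graph $Y$ can be represented by states. Take a variable $p_{y}$ for each vertex $y$ and put
\begin{equation} \label{eq:representation}
  u_{y} = \{ p_{y} \} \cup \{ \dmneg p_{y'} : y' \text{ is not adjacent to } y \}.
\end{equation}
  Then $u_{y}$ and $u_{y'}$ are adjacent if and only if $y$ and $y'$ are.

\section{The twelve exceptional logics}
\label{sec:twelve}

  In this section we describe consequence in the exceptional logics and then show how to recognize these logics from the graphs of their rules.

  Given a rule $\rho = (\varphi \vdash \psi)$, let $\inc$ be the disjunction of the formulas $p \wedge \dmneg p$ and $\com$ the conjunction of the formulas $p \vee \dmneg p$, for $p$ occurring in $\rho$. A vertex $u$ of $G(\rho)$ is isolated if and only if $\partial u \nvDash \varphi$, that is, $u \vDash \dmneg \varphi$. Each of the following conditions is therefore equivalent to the consequence on its right.
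\begin{center}
\begin{tabular}{lll}
  \cond{b} & $\rho$ has no counterstate & $\varphi \vdash_{\B} \psi$ \\
  \cond{lp} & no counterstate is complete & $\varphi \wedge \com \vdash_{\B} \psi$ \\
  \cond{k} & no counterstate is consistent & $\varphi \vdash_{\B} \psi \vee \inc$ \\
  \cond{cl} & no counterstate is classical & $\varphi \wedge \com \vdash_{\B} \psi \vee \inc$ \\
  \cond{iso} & every counterstate is isolated & $\varphi \vdash_{\B} \psi \vee \dmneg \varphi$ \\
  \cond{ne} & $G(\rho)$ has no edge & $\varphi \vdash_{\B} \dmneg \varphi$ \\
  \cond{nl} & $G(\rho)$ has no loop & $\varphi \vdash_{\B} \inc$
\end{tabular}
\end{center}

\begin{figure}[t]
\caption{The exceptional logics}
\label{fig:twelve}
\begin{center}
\begin{tabular}{lll}
  Logic & A rule is valid if and only if & Rules added to $\B$ \\ \hline
  $\B$ & \cond{b} & none \\
  $\LP \cap \ECQ$ & \cond{b}, or \cond{lp} and \cond{ne} & \cond{ECQ$^{-}$} \\
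  $\ECQ$ & \cond{b} or \cond{ne} & \cond{ECQ} \\
  $\LP \cap \ETL$ & \cond{lp} and \cond{iso} & \cond{DS$^{-}$} \\
  $(\LP \cap \ETL) \vee \ECQ$ & \cond{ne}, or \cond{lp} and \cond{iso} & \cond{DS$^{-}$}, \cond{ECQ} \\
  $\ETL$ & \cond{iso} & \cond{DS} \\ \hline
  $\Kleq$ & \cond{lp} and \cond{k} & \cond{Res$^{-}$} \\
  $\Kleq \vee \ECQ$ & \cond{nl}, or \cond{lp} and \cond{k} & \cond{Res$^{-}$}, \cond{ECQ} \\
  $\K$ & \cond{k} & \cond{Res} \\
  $\LP$ & \cond{lp} & \cond{EM} \\
  $\LP \vee \ECQ$ & \cond{lp} or \cond{nl} & \cond{EM}, \cond{ECQ} \\
  $\CL$ & \cond{cl} & \cond{EM}, \cond{Res}
\end{tabular}
\end{center}
\end{figure}

  The next proposition restates known completeness theorems; see~\cite{prenosil23}.

\begin{proposition} \label{prop:table}
  Validity in the exceptional logics is as described in the second column of Figure~\ref{fig:twelve}.
\end{proposition}

\begin{proof}
  The valuations in the matrices of $\LP$, $\K$, and $\CL$ are the complete, consistent, and classical states. In the matrix of $\ETL$, a state $u$ designates $\varphi$ if and only if both $u$ and $\partial u$ satisfy $\varphi$. This yields the rows for these four logics.

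  A rule $\varphi \vdash \psi$ is valid in $\LL \vee \ECQ$ if and only if $\varphi \vdash_{\LL} \psi$ or $\varphi \vdash_{\LL} \chi \wedge \dmneg \chi$ for some $\chi$~\cite[Section~3]{prenosil23}. If $\LL$ is $\B$ or $\LP \cap \ETL$, the second alternative implies that $\varphi$ is never designated in the matrix of $\ETL$, which is \cond{ne}. Conversely, under \cond{ne} we may take $\chi = \varphi$. If $\LL$ is $\Kleq$ or $\LP$, the second alternative implies that $\varphi$ is classically unsatisfiable, which is \cond{nl}. Conversely, under \cond{nl} we may take $\chi = \inc$, because $\inc \vdash \dmneg \inc$ is valid in both $\K$ and $\LP$. The remaining rows are intersections.
\end{proof}

  The rules in the third column are valid in the corresponding logics, and the seven rules which occur there distinguish the twelve logics from each other. That they also axiomatize them will follow from the proof of Proposition~\ref{prop:upper}.

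  Our tool for showing that a rule is valid is the following lemma.

\begin{lemma} \label{lemma:resistant}
  Let $\rho = (\varphi \vdash \psi)$ be a rule which is not valid in a super-Belnap logic $\LL$. Then there is a set $U$ of vertices of $G(\rho)$ such that:
\begin{itemize}
\item[(i)] $U$ contains a counterstate of $\rho$, and no member of $U$ properly contains another.
\item[(ii)] If $\rho'$ is valid in $\LL$ and $h \colon U \to G(\rho')$ is a homomorphism, then there is no $u \in U$ such that $h(u)$ is a counterstate of $\rho'$ and either $u$ is incomplete or $h(u)$ is complete.
\end{itemize}
\end{lemma}

\begin{proof}
  Let $X$ be the set of variables of $\rho$. Up to equivalence in $\B$ there are finitely many formulas over $X$. Let $\tau$ be the conjunction of those which follow from $\varphi$ in $\LL$, and let $U$ be the set of minimal states over $X$ which satisfy $\tau$. Since $\tau \vdash_{\B} \varphi$ and $\tau \nvdash_{\B} \psi$, the set $U$ lies in $G(\rho)$ and (i) holds.

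  Suppose that $\rho' = (\gamma \vdash \delta)$, $h$, and $u$ violate (ii). For each variable $p$ of $\rho'$, let $\sigma(p)$ be the disjunction of the formulas $\bigwedge v$ for $v \in U$ with $p \in h(v)$, together with the extra disjunct $\bigwedge \partial u$ if $\dmneg p \notin h(u)$.

  We claim that $h(v) \subseteq \sigma^{*} v$ for all $v \in U$. If $p \in h(v)$, then clearly $v \vDash \sigma(p)$. If $\dmneg p \in h(v)$, we have to check that $\partial v \nvDash \sigma(p)$. A state $v' \in U$ contained in $\partial v$ is adjacent to $v$, so $p \notin h(v')$. If $\partial u \subseteq \partial v$, then $v \subseteq u$, so $v = u$ and the extra disjunct is absent. This proves the claim. It follows that $\tau \vdash_{\B} \sigma(\gamma)$. Hence $\varphi \vdash_{\LL} \sigma(\delta)$, so $\tau \vdash_{\B} \sigma(\delta)$ and $\sigma^{*} u \vDash \delta$.

  We obtain a contradiction by showing that $\sigma^{*} u \subseteq h(u)$. If $\dmneg p \notin h(u)$, then $\partial u \vDash \sigma(p)$, so $\dmneg p \notin \sigma^{*} u$. If $p \notin h(u)$, then by minimality $u$ can satisfy only the extra disjunct of $\sigma(p)$. In that case $u$ is complete, while $h(u)$ contains neither $p$ nor $\dmneg p$. This was excluded.
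\end{proof}

  We call such a set $U$ \emph{resistant}. A complete inconsistent state $u$ is isolated in each resistant set which contains it, since its neighbours are subsets of $\partial u \subsetneq u$.

\begin{definition}
  A super-Belnap logic has one of the following properties if some rule $\rho$ valid in it has a counterstate $d$ as indicated:
\begin{center}
\begin{tabular}{lll}
  $N_{0}$: any $d$ & $N_{1}$: $G(\rho)$ has an edge & $N_{2}$: $G(\rho)$ has a loop \\
  $A_{1}$: $d$ has a neighbour & $A_{2}$: $d$ has a looped neighbour & $A_{3}$: $d$ is looped
\end{tabular}
\end{center}
  The properties $C_{0}$, $C_{1}$, $C_{2}$ are defined like $N_{0}$, $N_{1}$, $N_{2}$, with the additional requirement that $d$ is complete.
\end{definition}

\begin{proposition} \label{prop:classification}
  Let $\LL$ be a non-trivial finitary super-Belnap logic.
\begin{itemize}
\item[(i)] If $A_{1}$ fails, $N_{1}$ implies $N_{2}$, and $C_{1}$ implies $C_{2}$, then $\LL$ is one of the first six logics in Figure~\ref{fig:twelve}.
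\item[(ii)] If $A_{2}$ holds, then $\LL$ is one of the last six logics in Figure~\ref{fig:twelve}.
\end{itemize}
\end{proposition}

\begin{proof}
  (i) Let $\nu$ be the largest $i$ such that $N_{i}$ holds and $\kappa$ the largest $i$ such that $C_{i}$ holds, with the value $-1$ if there is none. Then $\nu, \kappa \in \{ -1, 0, 2 \}$ and $\kappa \leq \nu$. Let the \emph{level} of a state be $\kappa$ if it is complete and $\nu$ otherwise. We claim that $\rho$ is valid in $\LL$ if and only if each counterstate $u$ of $\rho$ is isolated, and either $u$ has level $2$, or $u$ has level $0$ and $G(\rho)$ has no edge.

  The condition is necessary by the definitions. Suppose that it holds but $\rho$ is not valid, and take a resistant set $U$ and a counterstate $u \in U$. The level of $u$ is witnessed by a valid rule $\rho'$ with a counterstate $d$, which is complete if $u$ is. If the level is $2$, send $u$ to $d$ and the rest of $U$ to a looped vertex of $G(\rho')$. If it is $0$, send all of $U$ to $d$. Either map contradicts Lemma~\ref{lemma:resistant}. For
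\begin{equation*}
  (\nu, \kappa) = (-1,-1), \ (0,-1), \ (0,0), \ (2,-1), \ (2,0), \ (2,2)
\end{equation*}
  the claim yields the first six rows of the figure, in this order.

  (ii) We claim that $\rho$ is valid in $\LL$ if and only if
\begin{itemize}
\item[(a)] no counterstate is classical,
\item[(b)] if some counterstate is consistent, then $A_{3}$ holds, and
\item[(c)] if some counterstate is complete, then either $C_{2}$ holds, or $C_{0}$ holds and $G(\rho)$ has no loop.
\end{itemize}
  Condition (a) is necessary, because substituting constants according to a classical counterstate gives $\top \vdash \bot$. The other two are necessary by the definitions.

  Suppose that (a)--(c) hold but $\rho$ is not valid, and take a resistant set $U$. Each member of $U$ is complete or consistent. Otherwise $A_{2}$ allows us to send it to a counterstate and the rest of $U$ to a looped neighbour of that counterstate. Let $u \in U$ be a counterstate of $\rho$. If $u$ is incomplete, then it is consistent and $A_{3}$ holds, so we may send all of $U$ to a looped counterstate. If $u$ is complete, then it is inconsistent by (a), and hence isolated in $U$. If $C_{2}$ holds, send $u$ to a complete counterstate and the rest of $U$ to a looped vertex. If not, then by (c) all members of $U$ are inconsistent, hence complete and isolated, and $C_{0}$ allows us to send all of them to a complete counterstate. Each of these maps contradicts Lemma~\ref{lemma:resistant}.

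  If $A_{3}$ fails, the claim yields $\Kleq$, $\Kleq \vee \ECQ$, or $\K$, according as $C_{0}$ fails, $C_{0}$ holds but $C_{2}$ fails, or $C_{2}$ holds. If $A_{3}$ holds, it yields $\LP$, $\LP \vee \ECQ$, or $\CL$ in the same three cases.
\end{proof}

\section{Colouring Kneser graphs by monotone circuits}
\label{sec:circuits}

  A \emph{monotone circuit} over a finite set $I$ has binary gates $\wedge$ and $\vee$, constants, and input gates $p_{j}$ for $j \in I$. We evaluate it on subsets of $I$. The \emph{Kneser graph} $\KG(M)$ of a monotone formula $M$ has as its vertices the sets $x \subseteq I$ with $M(x) = 1$, and two of them are adjacent if they are disjoint.

  Let us say that a monotone circuit $f$ \emph{covers} $x$ if $f(x) = 1$ and $f(I \setminus x) = 0$. Any two sets covered by $f$ intersect. Covering a Kneser graph by $c$ circuits is therefore a way of colouring it with $c$ colours.

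\begin{theorem} \label{thm:kneser}
  For each sufficiently large odd $n$ there are a monotone formula $M_{n}$ of size $n^{O(1)}$ and a connected subgraph $Z_{n}$ of $\KG(M_{n})$, with at least one edge, such that:
\begin{itemize}
\item[(i)] $\KG(M_{n})$ is bipartite.
\item[(ii)] If at most $n/2$ monotone circuits together cover all vertices of $Z_{n}$, then one of them has more than $n^{n/3}$ gates.
\end{itemize}
\end{theorem}

  The rest of this section proves the theorem. Let $(V, E)$ be the $n \times n$ grid graph, so that $|V|$ is odd and $|E| \leq 2n^{2}$. Let $E(v)$ be the set of edges at $v$, and put $N(e) = E(u) \cup E(v)$ for $e = uv$. Each edge belongs to at most seven of the sets $N(e)$. Put
\begin{equation*}
  m = n^{6}, \qquad P = [m]^{21}, \qquad H_{i} = \{ y \in P : \text{some coordinate of $y$ equals $i$} \}
\end{equation*}
  for $i \in [m] = \{ 1, \dots, m \}$. The sets $H_{i}$ have the same size, any $21$ of them have a common point, and each point lies in at most $21$ of them.

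  Let $I$ be the set of triples $(v, y, c)$ with $v \in V$, $y \in P^{E(v)}$, and $c \in \Ftwo$. If $y$ is defined on more edges, we tacitly restrict it to $E(v)$. Define
\begin{equation*}
  M_{n} = \bigwedge_{e = uv} \ \bigvee_{i \in [m]^{N(e)}} \ \bigwedge_{y, y'} \ \bigvee_{c_{1} + c_{2} + c_{3} + c_{4} = 0} p_{u, y, c_{1}} \wedge p_{v, y, c_{2}} \wedge p_{u, y', c_{3}} \wedge p_{v, y', c_{4}},
\end{equation*}
  where $y$ and $y'$ range over the pairs of elements of $\prod_{e' \in N(e)} H_{i_{e'}}$ which agree outside $e$, including the pairs with $y = y'$. Since $|N(e)| \leq 7$, this formula has size $n^{O(1)}$.

\begin{lemma} \label{lemma:bipartite}
  The graph $\KG(M_{n})$ is bipartite.
\end{lemma}

\begin{proof}
  For each vertex $x$ of $\KG(M_{n})$ and each $e \in E$, fix a tuple $i^{e} \in [m]^{N(e)}$ which witnesses that $x$ satisfies the conjunct for $e$. Put
\begin{equation*}
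  Q(x) = \prod_{e' \in E} \ \bigcap_{e \,:\, e' \in N(e)} H_{i^{e}_{e'}} \subseteq P^{E}.
\end{equation*}
  Each factor is an intersection of at most seven sets $H_{i}$. Hence any three sets of the form $Q(x)$ have a common element.

  Let $x$ and $x'$ be adjacent and let $y \in Q(x) \cap Q(x')$. For each $v \in V$, both $x$ and $x'$ contain a triple of the form $(v, y, c)$. Being disjoint, they contain exactly one each, with opposite bits $c$. Let $c(x, y) \in \Ftwo$ be the sum over $v \in V$ of the bits chosen by $x$. Since $|V|$ is odd, $c(x, y) + c(x', y) = 1$.

  If two elements of $Q(x) \cap Q(x')$ differ only at $e = uv$, then the corresponding sums can differ only in the summands for $u$ and $v$. The conjunct for $e$ says that the total of these two summands is the same. As $Q(x) \cap Q(x')$ is a product set, $c(x, y)$ is constant on it. This constant does not depend on the neighbour $x'$, because $Q(x) \cap Q(x') \cap Q(x'') \neq \emptyset$ for any other neighbour $x''$. We have thus properly coloured the non-isolated vertices with two colours.
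\end{proof}

  A \emph{table} is a function $P \to \Ftwo$. A \emph{view} is a pair $(i, s)$ with $i \in [m]$ and $s \colon H_{i} \to \Ftwo$. It \emph{occurs} in a table if $s$ is the restriction of that table to $H_{i}$. For $t \in \Ftwo$, let $(i, s) + t$ be the view obtained by adding $t$ to all values of $s$. Let $\Omega$ be the set of views. We apply these notions coordinatewise to tuples indexed by edges. The \emph{density} of a set of tuples is its probability under the uniform distribution.

  For a tuple of tables $z = (z_{e})_{e \in E}$ and a tuple of views $\alpha = (i_{e}, s_{e})_{e \in E}$, define subsets of $I$ by
\begin{align*}
  x(z) & = \Big\{ \Big( v, y, \sum_{e \in E(v)} z_{e}(y_{e}) \Big) : v \in V, \ y \in P^{E(v)} \Big\}, \\
  x(\alpha) & = \Big\{ \Big( v, y, \sum_{e \in E(v)} s_{e}(y_{e}) \Big) : v \in V, \ y \in \prod_{e \in E(v)} H_{i_{e}} \Big\}.
\end{align*}
  Let $\bar{x}(\alpha)$ be the result of flipping the bit in each triple of $x(\alpha)$. All three sets satisfy $M_{n}$, because the contribution of an edge $e = uv$ cancels in the sum of the bits at $u$ and $v$. Let $Z_{n}$ be the subgraph induced by all sets of these three kinds.

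  The graph $Z_{n}$ is connected. Indeed, if $\alpha$ occurs in $z$, then $x(\alpha) \subseteq x(z)$ and both sets are adjacent to $\bar{x}(\alpha)$. Moreover, if $z$ and $z'$ differ in a single value $z_{e}(y)$, then some $\alpha$ occurs in both, since we may choose $i_{e}$ with $y \notin H_{i_{e}}$.

  Call $v \in V$ \emph{even} for $t \in \Ftwo^{E}$ if $\sum_{e \in E(v)} t_{e} = 0$. The definitions give the following fact.
\begin{equation} \label{eq:even}
  \parbox{0.85\textwidth}{If $\alpha + t$ occurs in $z$ and $(v, y, c) \in x(\alpha) \cap x(z)$, then $v$ is even for $t$.}
\end{equation}
  For each $w \in V$ there is a $t$ whose only even vertex is $w$: pair up the other vertices and add up the characteristic vectors of paths joining the pairs. Adding to $t$ a path from $w$ to $w'$ moves the even vertex to $w'$.

  For $J \subseteq E$, call a non-empty set $A \subseteq \Omega^{J}$ \emph{spread} if for all $T \subseteq J$ and $a \in \Omega^{T}$ at most $(n / |\Omega|)^{|T|} |A|$ members of $A$ extend $a$. Each set of density at least $1/n$ is spread. Put $\varepsilon = \exp(-n^{3}/672)$.

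  The next lemma is our counterpart of the full range lemma of~\cite{lmmpz22}. The use of Janson's inequality in such arguments goes back to Rossman~\cite{rossman14}. The additional difficulty here is that the sets $H_{i}$ overlap, and we remove it by means of Finner's inequality. We use the two inequalities in the following forms.
\begin{itemize}
\item \emph{Finner}~\cite{finner92}. If events $\mathcal{E}_{1}, \dots, \mathcal{E}_{m}$ are determined by independent random variables, each of which is used by at most $r$ of the events, then $\Pr[\bigcap_{i} \mathcal{E}_{i}] \leq \prod_{i} \Pr[\mathcal{E}_{i}]^{1/r}$.
\item \emph{Janson}~\cite[Chapter~8]{alon+spencer}. Let $W$ be a random set whose elements are chosen independently, and let $(S_{j})$ be a finite indexed family of non-empty sets. Put $\lambda = \sum_{j} \Pr[S_{j} \subseteq W]$ and $\Delta = \sum \Pr[S_{j} \cup S_{j'} \subseteq W]$, where the second sum is over all ordered pairs with $S_{j} \cap S_{j'} \neq \emptyset$, including those with $j = j'$. Then the probability that no $S_{j}$ lies in $W$ is at most $\exp(-\lambda^{2} / 2\Delta)$.
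\end{itemize}

\begin{lemma} \label{lemma:full-range}
  Let $\emptyset \neq J \subseteq E$, let $A \subseteq \Omega^{J}$ be spread, and let $B$ be a set of $J$-tuples of tables of density greater than $\varepsilon$. Then there is an $\alpha \in A$ such that for every $t \in \Ftwo^{J}$ the tuple $\alpha + t$ occurs in some member of $B$.
\end{lemma}

\begin{proof}
  Suppose not. For each $\alpha \in A$ choose a tuple $\alpha' = \alpha + t$ which occurs in no member of $B$. For a uniformly random $z$, let $W_{e} \subseteq \Omega$ be the set of views occurring in $z_{e}$. We obtain a contradiction by showing that, with probability at least $1 - \varepsilon$, some $\alpha'$ lies in $\prod_{e \in J} W_{e}$.

  Let $S \subseteq \Omega$, and let $S_{i}$ consist of the views in $S$ with first component $i$. The probability that $W_{e}$ meets $S_{i}$ is $m |S_{i}| / |\Omega|$, and this event depends only on the values of $z_{e}$ on $H_{i}$. Finner's inequality gives
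\begin{equation*}
  \Pr[W_{e} \cap S = \emptyset] \leq \prod_{i \in [m]} \Big( 1 - \frac{m |S_{i}|}{|\Omega|} \Big)^{1/21} \leq \exp \Big( - \frac{m |S|}{21 |\Omega|} \Big).
\end{equation*}
  The right-hand side equals $\Pr[W'_{e} \cap S = \emptyset]$, where $W'_{e}$ contains each view independently with probability
\begin{equation*}
  \pi = 1 - \exp \Big( - \frac{m}{21 |\Omega|} \Big) \geq \frac{m}{42 |\Omega|}.
\end{equation*}
  When all factors but one are fixed, the event that no $\alpha'$ lies in the product says that the remaining factor avoids a certain set $S$. Replacing the sets $W_{e}$ by independent sets $W'_{e}$, one at a time, therefore does not decrease the probability of this event.

  Now apply Janson's inequality, regarding each $\alpha'$ as a subset of $J \times \Omega$. We have $\lambda = |A| \pi^{|J|}$. Given $\alpha$ and $T \subseteq J$, at most $(2n / |\Omega|)^{|T|} |A|$ tuples $\beta \in A$ are such that $\beta'$ agrees with $\alpha'$ on $T$, since this leaves $2^{|T|}$ possibilities for the restriction of $\beta$ to $T$. Hence
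\begin{equation*}
  \frac{\Delta}{\lambda^{2}} \leq \sum_{\emptyset \neq T \subseteq J} \Big( \frac{2n}{\pi |\Omega|} \Big)^{|T|} \leq \Big( 1 + \frac{84 n}{m} \Big)^{2n^{2}} - 1 \leq \frac{336}{n^{3}}
\end{equation*}
  for large $n$. The probability that no $\alpha'$ lies in the product is thus at most~$\varepsilon$.
\end{proof}

\begin{lemma} \label{lemma:circuit}
  Let $n$ be large. If a monotone circuit $f$ covers $x(\alpha)$ for a set of tuples $\alpha \in \Omega^{E}$ of density at least $2/n$, then $f$ has more than $n^{n/3}$ gates.
\end{lemma}

\begin{proof}
  Suppose that $f$ has at most $n^{n/3}$ gates. For each gate $g$ put
\begin{equation*}
  A_{g} = \{ \alpha : g(x(\alpha)) = 1 \}, \qquad B_{g} = \{ z : g(I \setminus x(z)) = 0 \}.
\end{equation*}
  We identify $f$ with its output gate. The set $A_{f}$ has density at least $2/n$. So does $B_{f}$: a uniformly random $\alpha$ is obtained by restricting a random $z$ to randomly chosen sets $H_{i_{e}}$, and if $f$ covers $x(\alpha)$, then $z \in B_{f}$ by monotonicity. We first discard a small number of tuples of each kind.

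  \emph{Tables.} For $F \subseteq E$ and $a \in \Omega^{F}$, let $[a]$ be the set of tuples $z$ in which $a$ occurs at the coordinates in $F$. Start with the set $C$ of all tuples $z$. As long as some set $B_{g} \cap C \cap [a]$ is non-empty and has at most $\varepsilon |[a]|$ elements, delete it from $C$. Each pair $(g, a)$ is used at most once, and the densities of all the sets $[a]$ add up to $(1 + m)^{|E|}$. The deleted tuples therefore have density at most $\varepsilon n^{n/3} (1 + m)^{2n^{2}} \leq 1/n$. At the end, each non-empty set $B_{g} \cap C \cap [a]$ has more than $\varepsilon |[a]|$ elements.

  \emph{Views.} Let $k = (n - 1)/2$. Start with $R = \Omega^{E}$ and process the gates so that each gate comes after its inputs. At the gate $g$, put $A = A_{g} \cap R$ and repeat the following step while $A$ has density greater than $n^{-k}$. Choose a maximal $F \subseteq E$ for which there is an $a \in \Omega^{F}$ extended by at least $(n / |\Omega|)^{|F|} |A|$ members of $A$; the empty set is always a candidate. Remove these members from $A$ and call them a \emph{piece} of $g$ with \emph{core} $a$ and \emph{support} $F$. When the loop ends, delete what is left of $A$ from $R$.

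  By the maximality of $F$, each piece is spread when regarded as a subset of $\Omega^{E \setminus F}$. Its density is at most $|\Omega|^{-|F|}$ and greater than $(n / |\Omega|)^{|F|} n^{-k}$, so $|F| < k$. The tuples deleted from $R$ have total density at most $n^{n/3 - k} \leq 1/n$. By the order of processing, if $\alpha$ lies in a piece of $g$ and in $A_{g'}$ for an input $g'$ of $g$, then $\alpha$ lies in a piece of $g'$.

  \emph{Positions.} A \emph{position} at $g$ consists of a piece of $g$, say with core $a$ and support $F$, and a vector $t \in \Ftwo^{E}$ such that
\begin{itemize}
\item $t$ has exactly one even vertex, and the row of the grid in which it lies contains no edge of $F$, and
\item $B_{g} \cap C \cap [a + t|_{F}]$ is non-empty.
\end{itemize}
  There is a position at the output gate. The sets $A_{f} \cap R$ and $B_{f} \cap C$ have density at least $1/n$, so Lemma~\ref{lemma:full-range} yields an $\alpha \in A_{f} \cap R$ such that every $\alpha + t$ occurs in a member of $B_{f} \cap C$. Take the piece of $f$ containing $\alpha$ and any $t$ whose only even vertex lies in a row which avoids its support.

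  Now consider a position at any gate $g$, with even vertex $w$. The projection of $B_{g} \cap C \cap [a + t|_{F}]$ to the coordinates in $E \setminus F$ has density greater than $\varepsilon$. By Lemma~\ref{lemma:full-range}, the piece contains a tuple $\alpha$ such that
\begin{equation} \label{eq:range}
  \parbox{0.85\textwidth}{for every $t' \in \Ftwo^{E}$ which agrees with $t$ on $F$, the tuple $\alpha + t'$ occurs in some $z \in B_{g} \cap C$.}
\end{equation}
  The gate $g$ is not a constant, as both $A_{g}$ and $B_{g}$ are non-empty. Nor is it an input gate $p_{v, y, c}$. In that case $(v, y, c) \in x(\alpha) \cap x(z)$ for all $z \in B_{g}$. By moving the even vertex along its row if necessary, we could then choose $t'$ in \eqref{eq:range} for which $v$ is not even, contradicting \eqref{eq:even}.

  So $g$ has two inputs. For each input $g'$ with $\alpha \in A_{g'}$, take the piece of $g'$ which contains $\alpha$. The supports of these pieces together have fewer than $2k < n$ edges, so some row contains none of them. Some column contains no edge of $F$. Move the even vertex from $w$ along its row to this column, and then along the column to the chosen row. The resulting vector $t'$ agrees with $t$ on $F$. Let $z$ be given by \eqref{eq:range}.

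  If $g$ is a conjunction, then $\alpha \in A_{g'}$ for both inputs and $z \in B_{g'}$ for one of them. If $g$ is a disjunction, then $\alpha \in A_{g'}$ for one input and $z \in B_{g'}$ for both. In either case some input $g'$ has $\alpha \in A_{g'}$ and $z \in B_{g'}$. The piece of $g'$ containing $\alpha$, together with $t'$, is a position at $g'$.

  Every position thus leads to a position at an earlier gate, which is impossible in a finite circuit.
\end{proof}

  If at most $n/2$ circuits cover $Z_{n}$, then one of them satisfies the hypothesis of Lemma~\ref{lemma:circuit}. This completes the proof of Theorem~\ref{thm:kneser}.

\section{Lengths of proofs in super-Belnap logics}
\label{sec:lengths}

  We prove the lower bound for derivations in which all reasoning valid in $\B$ is free. This allows us to treat Hilbert and Gentzen calculi together.

\begin{definition}
  Let $\mathcal{R}$ be a finite set of rules. An \emph{$\mathcal{R}$-derivation} of $\varphi \vdash \psi$ is a finite sequence of \emph{steps}, each consisting of a rule $\rho_{j} = (\gamma_{j} \vdash \delta_{j})$ in $\mathcal{R}$ and a substitution $\sigma_{j}$, such that
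\begin{equation*}
  \varphi \wedge \bigwedge_{i < j} \sigma_{i}(\delta_{i}) \vdash_{\B} \sigma_{j}(\gamma_{j}) \ \text{ for each $j$,} \qquad \varphi \wedge \bigwedge_{i} \sigma_{i}(\delta_{i}) \vdash_{\B} \psi.
\end{equation*}
  The \emph{cost} of a step is one plus the number of distinct subformulas of the formulas $\sigma_{j}(p)$, for $p$ occurring in $\rho_{j}$. The cost of a derivation is the sum of the costs of its steps.
\end{definition}

  A state over the set of all variables is \emph{alive} at step $j$ if it satisfies $\varphi$ and $\sigma_{i}(\delta_{i})$ for all $i < j$. It \emph{dies} at step $j$ if in addition it does not satisfy $\sigma_{j}(\delta_{j})$. Each state which satisfies $\varphi$ but not $\psi$ dies at some step. Restricted to the variables of $\rho_{j}$, the map $\sigma_{j}^{*}$ is a homomorphism from the states alive at step $j$ to $G(\rho_{j})$. It preserves completeness and sends the dying states to counterstates.

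\begin{theorem} \label{thm:cost}
  Let $\LL$ be a non-trivial finitary super-Belnap logic which is not exceptional, and let $\mathcal{R}$ be a finite set of rules valid in $\LL$. For large odd $n$ there are rules $\varphi_{n} \vdash \psi_{n}$ of size $n^{O(1)}$ which are valid in $\LL$ and all of whose $\mathcal{R}$-derivations have cost $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:classification}\,(ii), $A_{2}$ fails. We distinguish three cases.

  \emph{Case 1: for some $\rho \in \mathcal{R}$, a path in $G(\rho)$ joins a counterstate to a looped vertex.} Let $r$ be the least length of such a path over all $\rho \in \mathcal{R}$, and let $d_{0}, \dots, d_{r}$ be one of this length, with $d_{r}$ looped. Since $A_{2}$ fails, $r \geq 2$. Let $N \geq 2$ exceed the number of vertices of each $G(\rho)$ with $\rho \in \mathcal{R}$.

  Let $Y$ consist of $n$ disjoint loopless cliques $\{ (i, a) : a \in [N] \}$ for $i \in [n]$, with a path of length $r - 2$ attached to each vertex $(i, a)$. Call the far end of this path $y(i, a)$; for $r = 2$ this is $(i, a)$ itself. Extend $Y$ to a graph $Y^{+}$ by adding, for each $w \in [N]^{n}$, a vertex $w$ adjacent to $y(i, w_{i})$ for all $i \in [n]$. Represent the vertices of $Y$ by the states $u_{y}$ of \eqref{eq:representation}, and put
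\begin{equation*}
  u_{w} = \{ p_{*}, \dmneg p_{*} \} \cup \{ \dmneg p_{y} : y \in Y \text{ is not adjacent to } w \}.
\end{equation*}
  These states form a copy of $Y^{+}$. With $Y_{0}$ the set of vertices of $Y$ not of the form $y(i, a)$, let
\begin{equation*}
  \eta = \bigvee_{y \in Y} \bigwedge u_{y}, \qquad \xi = p_{*} \wedge \dmneg p_{*} \wedge \bigwedge_{y \in Y_{0}} \dmneg p_{y} \wedge \bigwedge_{i \in [n]} \bigvee_{a \in [N]} \bigwedge_{a' \neq a} \dmneg p_{y(i, a')}.
\end{equation*}
  A state satisfies $\xi$ if and only if it contains some $u_{w}$. We take $\varphi_{n} = \eta \vee \xi$ and $\psi_{n} = \eta \vee q \vee \dmneg q$. These formulas have size $O(n^{2})$.

  Suppose that $\varphi_{n} \vdash \psi_{n}$ is not valid in $\LL$, and take a resistant set $U$ and a counterstate $u \in U$. Then $u$ is incomplete and contains some $u_{w}$. Choosing for each member of $U$ a representing state contained in it gives a homomorphism $U \to Y^{+}$ which sends $u$ to $w$.

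  Each closed walk of odd length in $Y^{+}$ uses an edge of a clique, as the other edges form a bipartite graph. The vertex $(i, w_{i})$ is at distance $r - 1$ from $w$, and the other vertices of its clique are at distance at least $r$. So no closed walk of odd length at most $2r - 1$ passes through $w$, and no edge joins two vertices at the same distance $j < r$ from $w$. Sending the vertices at distance $j$ from $w$ to $d_{\min(j, r)}$ is therefore a homomorphism. The composite contradicts Lemma~\ref{lemma:resistant}.

  Now consider an $\mathcal{R}$-derivation, and a step at which all $u_{y}$ with $y \in Y$ are alive. By the choice of $N$, two vertices of each clique have the same image. This image is looped, and it is adjacent to the image of every vertex of the clique. The image of each $u_{y}$ is thus within distance $r - 1$ of a looped vertex, so it is not a counterstate. Consequently no $u_{y}$ ever dies.

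  At each step and for each $i$, let $a_{i}$ be such that $(i, a_{i})$ has a looped image. If $u_{w}$ is alive and $w_{i} = a_{i}$ for some $i$, then the image of $u_{w}$ is within distance $r - 1$ of a looped vertex, and $u_{w}$ does not die at this step. So at most $(N - 1)^{n}$ of the states $u_{w}$ die at each step. All $N^{n}$ of them have to die, and the derivation has at least $(N / (N - 1))^{n}$ steps.

  \medskip

  For the remaining cases, let $\theta_{n}$ be the result of replacing each variable $p_{j}$ of $M_{n}$ by $p_{j} \wedge \dmneg p_{j}$. The map $u \mapsto \{ j : p_{j}, \dmneg p_{j} \in u \}$ is a homomorphism from the states satisfying $\theta_{n}$ to $\KG(M_{n})$. These states therefore form a bipartite graph. Take new variables $q_{0}$, $q_{1}$, $q_{2}$, and for $x \subseteq I$ put
\begin{equation*}
  \hat{x} = \{ p_{j}, \dmneg p_{j} : j \in x \} \cup \{ q_{1}, q_{2} \}.
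\end{equation*}
  Two such states are adjacent if and only if the sets are disjoint. We shall use the following observation.
\begin{equation} \label{eq:expensive}
  \parbox{0.85\textwidth}{If a step $(\rho, \sigma)$ sends all $\hat{x}$ with $x \in Z_{n}$ to vertices of $G(\rho)$ without loops, then it has cost $n^{\Omega(n)}$.}
\end{equation}
  To see this, for each variable $p$ of $\rho$ let $f_{p}(x) = 1$ if and only if $\hat{x} \vDash \sigma(p)$. This function has a monotone circuit with two gates for each distinct subformula $\chi$ of $\sigma(p)$, one for $\hat{x} \vDash \chi$ and one for $\hat{x} \vDash \dmneg \chi$. For each $x \in Z_{n}$ there is a $p$ such that $\hat{x} \vDash \sigma(p)$ and $\hat{x} \vDash \dmneg \sigma(p)$. Then $\partial \hat{x} \nvDash \sigma(p)$. The state associated with $I \setminus x$ is contained in $\partial \hat{x}$, so $f_{p}$ covers $x$. The number of variables of $\rho$ is bounded independently of $n$, and Theorem~\ref{thm:kneser} yields \eqref{eq:expensive}.

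  \emph{Case 2: Case 1 does not apply and $A_{1}$ holds.} We take $\varphi_{n} = \theta_{n}$ and $\psi_{n} = q_{0} \vee \dmneg q_{0}$. If this rule were not valid, there would be a bipartite resistant set containing an incomplete state $u$. By $A_{1}$, we could send the side of $u$ to a counterstate of a valid rule and the other side to a neighbour of it. This contradicts Lemma~\ref{lemma:resistant}.

  In an $\mathcal{R}$-derivation, all $\hat{x}$ with $x \in Z_{n}$ have to die. Consider the first step at which one of them does. All of them are alive at this step, so their image is connected and contains a counterstate. As Case 1 does not apply, the image contains no looped vertex, and \eqref{eq:expensive} applies.

  \emph{Case 3: $A_{1}$ fails.} We take
\begin{equation*}
  \varphi_{n} = q_{1} \wedge ((\theta_{n} \wedge q_{2}) \vee \dmneg q_{1}).
\end{equation*}
  By Proposition~\ref{prop:classification}\,(i), one of the following holds.
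\begin{itemize}
\item[(a)] $N_{1}$ holds and $N_{2}$ fails. Put $\psi_{n} = q_{2} \vee \dmneg q_{2}$ and $v = \{ q_{1}, \dmneg q_{1} \}$.
\item[(b)] $C_{1}$ holds and $C_{2}$ fails. Put $\psi_{n} = q_{2}$, and let $v$ be the complete state consisting of all literals except $q_{2}$.
\end{itemize}
  In the graph of $\varphi_{n} \vdash \psi_{n}$, the states containing $\dmneg q_{1}$ are isolated and the others satisfy $\theta_{n}$. Thus the graph is bipartite and each counterstate is isolated. In (a), each counterstate is also incomplete. If the rule were not valid, we could take a counterstate $u$ in a resistant set, send it to the counterstate provided by $N_{1}$ or $C_{1}$, and send the rest of the set to the ends of an edge. This contradicts Lemma~\ref{lemma:resistant}.

  In an $\mathcal{R}$-derivation, no $\hat{x}$ with $x \in Z_{n}$ ever dies. Otherwise one which dies first would have a living neighbour, and its image would witness $A_{1}$. But $v$ has to die, say at the step $(\rho, \sigma)$. Then $\rho$ has a counterstate, which in (b) is complete. Since $N_{2}$ fails in (a) and $C_{2}$ fails in (b), the graph $G(\rho)$ has no loop, and \eqref{eq:expensive} applies.
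\end{proof}

  To pass from cost to the number of lines, we use the standard fact that a proof with few lines can be made to have few distinct subformulas; cf.~\cite{krajicek19}.

\begin{corollary} \label{cor:lower}
  Let $\LL$ be a non-trivial super-Belnap logic which is not exceptional. For each finite Hilbert calculus for $\LL$ there are valid rules of size $n^{O(1)}$ whose proofs need $2^{\Omega(n)}$ lines. For each finite super-Belnap calculus for $\LL$ there are valid rules of size $n^{O(1)}$ such that, in each of their proofs, the instances of specific structural rules have total size $2^{\Omega(n)}$.
\end{corollary}

\begin{proof}
  In the Hilbert case, let $\mathcal{R}$ consist of the rules of the calculus with their premises conjoined. Consider a proof of $\varphi_{n} \vdash \psi_{n}$ with $\ell$ lines. Let $S$ contain the subformulas of $\varphi_{n}$ and $\psi_{n}$ and, for each inference with substitution $\sigma$, the formulas $\sigma(\chi)$ for $\chi$ a subformula of a premise or the conclusion of the rule applied. Then $|S| \leq O(\ell) + n^{O(1)}$.

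  Define $\chi^{\circ}$ for $\chi \in S$ by recursion. Variables and constants are unchanged. If all immediate subformulas of a compound formula $\chi$ lie in $S$, apply the main connective of $\chi$ to their images. Otherwise put $\chi^{\circ} = \top$. This map fixes $\varphi_{n}$ and $\psi_{n}$ and sends each inference of the proof to an instance of the same rule. The resulting proof has at most $|S|$ distinct subformulas, so it yields an $\mathcal{R}$-derivation of cost at most $\ell (1 + |S|)$. Theorem~\ref{thm:cost} gives $\ell = 2^{\Omega(n)}$.

  In the Gentzen case, turn each specific schema into a rule by replacing its multiset variables by new formula variables and interpreting sequents as formulas. Let $\mathcal{R}$ be the resulting set of rules. Up to equivalence in $\B$, an instance of a schema is the instance of its rule in which a left multiset is replaced by its conjunction and a right multiset by its disjunction. All other inferences are valid in $\B$. A proof therefore yields an $\mathcal{R}$-derivation whose cost is linear in the total size of its specific structural inferences.
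\end{proof}

  We turn to the exceptional logics. Fix a finite Hilbert calculus for $\LL$, and let $S_{\LL}(m)$ be the least $s$ such that each valid rule of size at most $m$ has a proof of size at most $s$. Define $F(m)$ in the same way for classical tautologies and a fixed Frege system.

  The monotone sequent calculus MLK is the classical sequent calculus, with Identity and Cut, restricted to formulas without negation. We need the following theorem of Atserias, Galesi, and Pudl\'{a}k~\cite{agp02}, in the tree-like form used by Je\v{r}\'{a}bek~\cite{jerabek09cos}: a negation-free sequent in $m$ variables with a Frege proof of size $s$ has a tree-like MLK proof of size $s^{O(1)} m^{O(\log m)}$. The translation in the next lemma is analogous to the translation of such proofs into deep inference in~\cite{jerabek09cos}.

\begin{lemma} \label{lemma:monotone}
  If $\varphi \vdash_{\B} \psi$ and the formulas $\varphi$, $\psi$, $\gamma$ have size at most $m$, then $\varphi \vee \gamma \vdash \psi \vee \gamma$ has a Hilbert proof in $\B$ of size $F(O(m))^{O(1)} m^{O(\log m)}$.
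\end{lemma}

\begin{proof}
  Let $\varphi'$ and $\psi'$ be the negation normal forms. If we read distinct literals as distinct variables, $\varphi' \seq \psi'$ is a classically valid negation-free sequent. It therefore has a tree-like MLK proof within the stated bound. The sequents $\varphi \seq \varphi'$ and $\psi' \seq \psi$ have tree-like proofs of polynomial size if we add, as initial sequents, the laws which push a negation through a connective or constant. Together these give a tree-like proof of $\varphi \seq \psi$.

  By induction, we translate a tree-like proof of $\Gamma \seq \Delta$ and a side formula $\gamma$ into a Hilbert proof of $\bigvee \Delta \vee \gamma$ from $\bigwedge \Gamma \vee \gamma$. For a Cut with premises $\Gamma \seq \Delta, \chi$ and $\chi, \Gamma \seq \Delta$, the first subproof gives $\bigvee \Delta \vee \chi \vee \gamma$. Combining this with the assumption gives $(\chi \wedge \bigwedge \Gamma) \vee (\bigvee \Delta \vee \gamma)$, and we apply the second subproof with side formula $\bigvee \Delta \vee \gamma$. For the left rule for disjunction, distribute and treat the two disjuncts in turn, keeping the other one in the side formula. For the right rule for conjunction, apply both subproofs to the assumption and conjoin the results. Initial sequents and the remaining rules require only fixed rules of $\B$ and rearrangements of conjunctions and disjunctions.

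  Each subproof is used once, and along each branch the side formula grows by at most a constant multiple of the sizes of the inferences passed. The translation is therefore of polynomial size.
\end{proof}

\begin{proposition} \label{prop:upper}
  Each exceptional logic $\LL$ is finitely axiomatizable and satisfies
\begin{equation*}
  S_{\LL}(m) \leq F(O(m))^{O(1)} m^{O(\log m)}, \qquad F(m) \leq (S_{\LL}(O(m)) + m)^{O(1)}.
\end{equation*}
\end{proposition}

\begin{proof}
  We derive each valid rule $\varphi \vdash \psi$ using the rules in the third column of Figure~\ref{fig:twelve}. Each of the conditions in the second column is a consequence in $\B$ of size $O(m)$, to which Lemma~\ref{lemma:monotone} applies. Apart from at most two applications of that lemma, the following derivations have polynomial size.
\begin{itemize}
\item Under \cond{b} there is nothing more to do.
\item Under \cond{ne}, derive $\varphi \wedge \dmneg \varphi$. Then \cond{ECQ} gives $\psi$. The rule \cond{ECQ$^{-}$} gives each conjunct of $\com$, after which \cond{lp} gives $\psi$.
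\item Under \cond{iso}, derive $\varphi \wedge (\dmneg \varphi \vee \psi)$. Then \cond{DS} gives $\psi$. The rule \cond{DS$^{-}$} gives $\psi \vee p \vee \dmneg p$ for each variable $p$, and hence $(\varphi \wedge \com) \vee \psi$, after which \cond{lp} gives $\psi$.
\item Under \cond{k}, derive $\psi \vee \inc$. Then \cond{Res} removes the disjuncts of $\inc$ one at a time. The rule \cond{Res$^{-}$} similarly gives $\psi \vee p \vee \dmneg p$ for each $p$, and we finish using \cond{lp} as before.
\item Under \cond{nl}, derive $\inc$. Either \cond{Res$^{-}$} or \cond{EM} then gives $\com$, hence $\dmneg \inc$, and \cond{ECQ} gives $\psi$.
\item With \cond{EM}, derive $\varphi \wedge \com$. Under \cond{lp} this gives $\psi$. Under \cond{cl} it gives $\psi \vee \inc$, and \cond{Res} gives $\psi$.
\end{itemize}
  This proves finite axiomatizability and the first inequality.

  If $\psi$ is a classical tautology, then $\com \vdash_{\B} \psi$. Since $\LL \subseteq \CL$, a proof of this rule in $\LL$ translates into a classical one, and $\com$ has a Frege proof of polynomial size. This proves the second inequality.
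\end{proof}

  The upper bound also holds for finite super-Belnap calculi, because each Hilbert rule has a fixed derivation in such a calculus. Corollary~\ref{cor:lower} and Proposition~\ref{prop:upper} together give the dichotomy.

\begin{theorem} \label{thm:main}
  Let $\LL$ be a non-trivial finitely axiomatizable super-Belnap logic.
\begin{itemize}
\item[(i)] If $\LL$ is not one of the twelve exceptional logics, then for each finite Hilbert calculus for $\LL$ there are valid rules of size $n^{O(1)}$ whose proofs need $2^{\Omega(n)}$ lines. The same bound holds for the size of proofs in each finite super-Belnap calculus for $\LL$.
\item[(ii)] If $\LL$ is exceptional, then $S_{\LL}$ and $F$ bound each other quasi-polynomially. In particular, $\LL$ has proofs of quasi-polynomial size, or of size $2^{m^{o(1)}}$, if and only if classical Frege systems do.
\end{itemize}
\end{theorem}

  We conclude the section with an example. Identify the four truth values with the states over a single variable. The triples of pairwise adjacent values form a subalgebra of the third power of the four-element De Morgan algebra, and there are eighteen of them. Designate the triples whose three coordinates are designated, and let $\logic{T}$ be the logic of this matrix. Being finite-valued, $\logic{T}$ has a consequence problem in coNP.

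\begin{proposition} \label{prop:finite-valued}
  The logic $\logic{T}$ is finitely axiomatizable, and each finite Hilbert calculus for it requires exponentially many lines.
\end{proposition}

\begin{proof}
  A rule is valid in $\logic{T}$ if and only if none of its counterstates lies on a closed walk of length three. Let $Y$ be the path $d, a, c$ with a loop at $c$, represent it as in \eqref{eq:representation}, and consider the rule
\begin{equation*}
  \rho_{3} \colon \quad \bigwedge u_{d} \vee \bigwedge u_{a} \vee \bigwedge u_{c} \vdash \bigwedge u_{a} \vee \bigwedge u_{c}.
\end{equation*}
  The graph $G(\rho_{3})$ has a homomorphism to $Y$ which sends all counterstates to $d$. So $\rho_{3}$ is valid in $\logic{T}$, and so is \cond{DS}, whose counterstates are isolated.

  Suppose that some rule of $\logic{T}$ does not follow from these two over $\B$. Take a resistant set and a counterstate $u$ in it. Then $u$ has no loop and there are no edges among its neighbours. If $u$ is incomplete, send it to $u_{d}$, its neighbours to $u_{a}$, and everything else to $u_{c}$. If $u$ is complete, it is isolated in the resistant set. Send it to the complete counterstate $\{ p, \dmneg p, \dmneg r \}$ of \cond{DS} and everything else to $\{ p, r \}$. Both maps contradict Lemma~\ref{lemma:resistant}. As $\logic{T}$ is finitary, the two rules axiomatize it.

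  The rule $\rho_{3}$ fails \cond{iso}, so $\logic{T}$ is not among the first six exceptional logics. The counterstate $\{ p, \dmneg p \}$ of \cond{Res$^{-}$} has the looped neighbour $\{ r \}$. This rule thus fails in $\logic{T}$, which is therefore not among the last six. Theorem~\ref{thm:main} now applies.
\end{proof}

\section{Atomic proofs with boundedly many premises}
\label{sec:atomic}

  The normal proofs of~\cite[Section~4]{prenosil17} decompose their premises into atomic sequents, apply structural rules to these, and then build up the conclusion. Such proofs have the subformula property. If the premises and the conclusion are atomic, the subformula property forces the whole proof to be atomic. Since every sequent is equivalent in $\B$ to finitely many atomic ones, this special case is the core of the normal form theorem.

\begin{definition}
  A super-Belnap calculus is \emph{atomically complete} if each atomic sequent provable from a finite set of atomic sequents has a proof from that set which consists of atomic sequents. It is \emph{bounded} if there is a finite bound on the number of premises of its rules.
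\end{definition}

  Finite calculi are bounded, but a bounded calculus may have infinitely many rules of any shape.

\begin{theorem} \label{thm:five}
  A non-trivial super-Belnap logic has a bounded atomically complete calculus if and only if it is one of $\B$, $\Kleq$, $\K$, $\LP$, and $\CL$. Each of these five logics has a finite such calculus.
\end{theorem}

\begin{proof}
  We identify an atomic sequent with a clause, that is, a set of literals read disjunctively. A clause is \emph{tautologous} if it contains some pair $q$, $\dmneg q$. If a clause $D$ follows in $\LP$ from a set of clauses, then $D$ is tautologous or contains one of them. Indeed, if $D$ is not tautologous, then the state consisting of all literals outside $D$ is complete and fails $D$, so it fails one of the premises.

  For $\B$, $\K$, $\LP$, and $\CL$, the calculi with neither, one, or both of Identity and Cut are atomically complete~\cite[Section~4]{prenosil17}. For $\Kleq$ we use the schema
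\begin{equation*}
  \frac{\Gamma \seq \Delta, \varphi \qquad \varphi, \Gamma \seq \Delta}{\psi, \Gamma \seq \Delta, \psi}
\end{equation*}
  from~\cite[Section~3]{prenosil17}. Let $D$ follow in $\Kleq$ from a finite set of clauses. If $D$ contains a premise, Weakening and Contraction suffice. Otherwise $D$ contains some pair $q$, $\dmneg q$. Take an atomic proof of $D$ in the calculus for $\K$ and add $q$ to both sides of each sequent. Up to Weakening and Contraction, each Cut becomes an instance of the schema with $\psi = q$.

  Conversely, let $\LL$ be a non-trivial logic other than these five, with a calculus whose rules have at most $k \geq 2$ premises. Then $\LL$ is finitary. Over the variables $p_{1}, \dots, p_{4k-1}$, let $S$ consist of all clauses made of $2k$ positive literals and all clauses made of $2k$ negative literals. A state satisfying $S$ contains at least $2k$ of the literals $p_{i}$ and at least $2k$ of the literals $\dmneg p_{i}$. Hence the states satisfying $S$ form a graph with no edge. Call a clause \emph{large} if it contains a member of $S$.

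  Suppose first that $A_{2}$ fails. Since $\LL \neq \B$, the property $N_{0}$ holds. Then $S \vdash_{\LL} q \vee \dmneg q$ by Lemma~\ref{lemma:resistant}, as a resistant set could be sent to a single counterstate. This conclusion is not large. It therefore suffices to show that every clause $D$ which follows in $\LL$ from large clauses $D_{1}, \dots, D_{j}$ with $j \leq k$ is large.

  If $D$ is not large, choose $l_{i} \in D_{i} \setminus D$ for each $i$. The state $u = \{ l_{1}, \dots, l_{j} \}$ is a counterstate of the inference. Each $D_{i}$ involves at least $2k$ variables, so we can also choose literals $l'_{i} \in D_{i}$ whose variables are distinct and do not occur in $u$. The state $\{ l'_{1}, \dots, l'_{j} \}$ is then a looped neighbour of $u$ which satisfies the premises. This contradicts the failure of $A_{2}$.

  Suppose now that $A_{2}$ holds. By Proposition~\ref{prop:classification}, $\LL$ is $\Kleq \vee \ECQ$ or $\LP \vee \ECQ$, and in both logics the empty clause follows from $S$. Any $k$ clauses which are large or tautologous have a common classical model, obtained by satisfying the large ones on distinct variables. By Proposition~\ref{prop:table}, a clause which follows from them in $\LL$ follows from them in $\LP$, and so it is again large or tautologous. Hence no atomic proof derives the empty clause from $S$.
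\end{proof}

  The non-trivial finitely axiomatizable super-Belnap logics thus fall into three groups. Five of them have finite calculi in which cuts can be made atomic. Seven more need cuts on compound formulas, but their proofs are, up to a quasi-polynomial, no longer than classical ones. In all the others, the restricted cuts force proofs to be exponentially long.

\end{document}
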